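\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\title{The exact range of the Riesz transform under asymptotically non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

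\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a complete manifold with one end, doubling volume, and non-negative Ricci curvature outside a compact set. We prove that the Riesz transform is bounded on $L^p$ for all $1<p<\infty$, unless some asymptotic cone of $M$ is a flat two-dimensional cone whose link has diameter larger than $\pi$. If $\ell$ is the largest such diameter, it is bounded exactly for $1<p<\frac{2\ell}{\ell-\pi}$. The same holds when $\Ric\geq -o(r^{-2})$, under doubling and an $L^1$ Poincar\'e inequality. We assume no Sobolev inequality, non-parabolicity or non-collapsing.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a complete, connected, non-compact Riemannian manifold of dimension $n\geq2$, and $\Delta=-\dv\nabla$. We fix $o\in M$ and write $r=d(o,\cdot)$, $B_R=B(o,R)$, $V(x,R)=\vol B(x,R)$ and $V(R)=V(o,R)$.

D. Bakry \cite{Bakry} proved that the Riesz transform $d\Delta^{-1/2}$ is bounded on every $L^p$, $1<p<\infty$, when $\Ric\geq0$. For $p\leq2$ the curvature assumption is now known to be unnecessary \cite{CD,CJLL}. For $p>2$, negative curvature on a compact set can already destroy the conclusion: on $\R^n\#\R^n$, $n\geq3$, the range of boundedness is $1<p<n$ \cite{CCH}. The perturbation theorems of G. Carron \cite{Ca07} and B. Devyver \cite{Dev} carry the range over from a model manifold, when one is available. In \cite{Dev}, Devyver raised the underlying problem:

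\begin{Question}\label{question}
How much of Bakry's theorem survives if the Ricci curvature is non-negative, or almost non-negative, only near infinity? Is there any obstruction besides having several ends?
\end{Question}
He conjectured that there is none under a Sobolev inequality. Carron \cite{Ca17} and R. Jiang \cite{Jiang} obtained the range $1<p<\nu$ under $\Ric\geq-Cr^{-2}$, doubling, Gaussian upper bounds, and volume growth of order at least $\nu>2$ at all large scales. For one end, Carron also showed how to enlarge this range if a H\"older estimate for harmonic functions is given. The conjecture was recently proved by D. He, in the following form.

\begin{thm}[\cite{He}]\label{thm He}
Assume that $M$ satisfies a Sobolev inequality of dimension $\nu>2$, that $V(x,R)\simeq R^\nu$ for $R\geq1$, and that $\Ric_-\in L^{\nu/2-\eps}\cap L^\infty$. If $M$ has one end, then the Riesz transform is bounded on $L^p$ for all $1<p<\infty$.
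\end{thm}
If $\Ric\geq0$ outside a compact set, a Sobolev inequality forces $V(x,R)\simeq R^n$. Theorem \ref{thm He} thus leaves out every such manifold that collapses at infinity, and there the answer must be different. Indeed, let $\Sigma$ be a surface whose metric is $dr^2+\kappa^2r^2d\theta^2$ near infinity, with $\kappa>1$. It carries a harmonic function growing like $r^{1/\kappa}$, and its Riesz transform is bounded only for $p<\frac{2\kappa}{\kappa-1}$ \cite{Li,Ca17}. Products with flat tori give examples in all dimensions. We show that this two-dimensional phenomenon is the only one.

\begin{defin}
An \textit{asymptotic cone} of $M$ is a pointed measured Gromov--Hausdorff limit of $(M,d/R_i,\vol/V(R_i),o)$, with $R_i\to\infty$. A \textit{flat cone of aperture} $\ell>0$ is the metric cone over a circle of length $2\ell$ or over a segment of length $\ell$, pointed at its vertex and equipped with a multiple of the area. We let $\ell(M)$ be the supremum of the apertures of the flat cones which are asymptotic cones of $M$, with $\ell(M)=0$ if there are none. Finally,
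$$p_*(M)=\frac{2\ell(M)}{\ell(M)-\pi}\ \hbox{ if }\ell(M)>\pi,\qquad p_*(M)=\infty\ \hbox{ otherwise.}$$
\end{defin}
We use the doubling property, which makes $\ell(M)$ finite, and the $L^1$ Poincar\'e inequality:
\begin{equation}\label{D}\tag{$D$}
V(x,2R)\leq CV(x,R),\quad\forall x\in M,\ \forall R>0,
\end{equation}
\begin{equation}\label{P}\tag{$P_1$}
\int_B|f-f_B|\leq Cr_B\int_B|\nabla f|.
\end{equation}
Here $B$ is any ball, $r_B$ is its radius and $f_B$ is the mean of $f$ on $B$. Our answer to Question \ref{question} is:

\begin{thm}\label{main1}
Assume that $M$ has one end, satisfies \eqref{D}, and has non-negative Ricci curvature outside a compact set. For $1<p<\infty$, the Riesz transform is bounded on $L^p$ if and only if $p<p_*(M)$.
\end{thm}
It is a consequence of a more general result.

\begin{thm}\label{main2}
Assume that $M$ satisfies \eqref{D}, \eqref{P} and
\begin{equation}\label{AN}\tag{$AN$}
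\Ric\geq-o(r^{-2})\,g\quad\hbox{as }r\to\infty.
\end{equation}
For $1<p<\infty$, the Riesz transform is bounded on $L^p$ if and only if $p<p_*(M)$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The asymptotic cones of $M$ need not be unique, smooth, or metric cones, and their dimensions can vary. The theorems say that all of them can be ignored, except the flat two-dimensional ones. The endpoint $p=p_*$ is settled as well.

\item The manifolds $\Sigma\times\mathbb{T}^{n-2}$ realize every $p_*\in(2,\infty)$. Cones over segments occur for quotients $(\Sigma\times S^1)/\mathbb{Z}_2$. Under \eqref{AN} the supremum is really needed, since $\kappa$ may oscillate slowly with $r$. The end $dr^2+\kappa^2r^2d\theta^2+(\log r)^4d\phi^2$ satisfies the assumptions of Theorem \ref{main2} and is non-parabolic, yet $p_*<\infty$.

\item Under \eqref{AN}, properties \eqref{D} and \eqref{P} follow from the usual conditions of volume comparison and relatively connected annuli \cite{GS,Ca17}. According to \cite{LT,GS}, assumption \eqref{D} in Theorem \ref{main1} is automatic when the first Betti number is finite; we do not use this.

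\item Condition \eqref{AN} requires no rate of decay, but it is pointwise. So neither of Theorems \ref{thm He} and \ref{main2} contains the other. We do not treat non-doubling manifolds, nor manifolds with several ends on which \eqref{P} fails.
\end{enumerate}
\end{rem}
We give two corollaries, valid under the assumptions of either of Theorems \ref{main1} and \ref{main2}.

\begin{cor}\label{cor volume}
Suppose that for some $\Lambda>1$, the number $\Lambda^2$ is not a limit point of $V(\Lambda R)/V(R)$ as $R\to\infty$. Then the Riesz transform is bounded on $L^p$ for all $1<p<\infty$. This applies if $V(R)/V(s)\geq c(R/s)^\nu$ for $R\geq s\geq1$ with some $\nu>2$, and also if $V(R)/V(s)\leq C(R/s)^\nu$ for $R\geq s\geq 1$ with some $\nu<2$.
\end{cor}

\begin{cor}\label{cor Liouville}
If $M$ carries a non-constant harmonic function which is $O(r^\alpha)$ for some $0<\alpha<1$, then some asymptotic cone of $M$ is a flat cone of aperture at least $\pi/\alpha$.
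\end{cor}
The proof studies the decay of oscillations of harmonic functions across scales. This is a subadditive cocycle over the action of rescaling on asymptotic cones, so it is enough to examine one ergodic measure at a time. Each of these has a volume growth exponent $\nu$. If $\nu>2$, we show that the vertex is removable by comparison with a quasilinear equation of almost linear growth. (For removability in higher codimension, see \cite{AS}.) If $1<\nu\leq2$, we show that the cones are half-lines or flat cones.

For manifolds with $\Ric\geq0$ \textit{everywhere}, H. Chen and L. Ma \cite{CM} have proved that volume growth bounds the dimension of the asymptotic cones, and they obtain flat cones in the quadratic case. Propositions \ref{dimension} and \ref{rigidity} are averaged analogues of their results. Their proof uses the entropy of the heat kernel and yields apertures at most $\pi$. We need an argument which stays away from the vertex, where negative curvature may concentrate. We use a $q$-harmonic potential with $q>n$, in the spirit of the monotonicity formulas of \cite{Colding,BFM}, together with a commutator formula of the type found in \cite{AT}.

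In section 2 we collect preliminaries and reduce Theorem \ref{main1} to Theorem \ref{main2}. In section 3 we prove Theorem \ref{main2} and the corollaries.

\section{About Poincar\'e inequalities and asymptotic cones}

A ball $B(x,s)$ is \textit{remote} if $s\leq r(x)/2$. Under \eqref{AN} we have $\Ric\geq-Cs^{-2}$ on such a ball. Hence Buser's Poincar\'e inequality and the Cheng--Yau gradient estimate hold uniformly on remote balls, and also on balls of bounded radius.

\begin{prop}\label{Poincare}
Under the assumptions of Theorem \ref{main1}, $M$ satisfies \eqref{P}.
\end{prop}
The first step below goes back to \cite{Cai,Liu}. For the use of cohomology in the second, compare \cite{LT,Ca19}.

\begin{proof}
We may assume that $\Ric\geq0$ outside $B_1$.

\textit{Step 1.} Choose rays $\gamma_1,\dots,\gamma_N$ from $o$ such that every ray $\gamma$ from $o$ has $d(\gamma(3),\gamma_j(3))\leq\frac12$ for some $j$. Long minimizing segments from $o$ subconverge to rays. Hence, for some $r_0$, the sets $U_j=\{x: d(x,\gamma_j(3))\leq r(x)-2\}$ cover $M\setminus B_{r_0}$.

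Let $R$ be large and $B^j=B(\gamma_j(R),R/10)$. If $x\in U_j$, then $d(x,\gamma_j(R))\leq r(x)+R-5$, so minimizing geodesics from $\gamma_j(R)$ to $x$ avoid $B_2$. The geodesic contraction of ratio $s$ towards $\gamma_j(R)$ therefore has Jacobian at least $s^n$ a.e. on $U_j$. For $s=\frac1{20}$ it maps $U_j\cap B_R$ into $B^j$. Integrating along these geodesics,
$$\int_{U_j\cap B_R}|f-f_{B^j}|\leq CR\int_{B_{3R}}|\nabla f|+C\int_{B^j}|f-f_{B^j}|\leq CR\int_{B_{3R}}|\nabla f|.$$

\textit{Step 2.} We claim that for large $R$, the points $\gamma_j(R)$ lie in one component of $\{R/2<r<2R\}$. Otherwise two of the rays, $\gamma$ and $\gamma'$, are separated in this way for a sequence $R_m\to\infty$. Let $\phi_m$ be smooth, equal to $0$ near $\{r\leq R_m/2\}$ and to $1$ near $\{r\geq2R_m\}$. Let $\alpha_m$ equal $d\phi_m$ on the component of $\gamma(R_m)$ and $0$ elsewhere. It is a closed form with compact support.

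Since $M$ has one end, we can join $\gamma$ to $\gamma'$ outside $B_{2R_m}$ and obtain a loop $c_m$ through $o$. After extraction, $c_m\subset B_{R_{m+1}/2}$. Then $\int_{c_m}\alpha_{m'}$ is $1$ for $m'\leq m$ and $0$ for $m'>m$, so the $\alpha_m$ are independent in cohomology. Their $L^2$ harmonic parts have the same periods. Hence the space of $L^2$ harmonic $1$-forms is infinite-dimensional. But by Bochner's formula these forms satisfy $\int_M|\nabla\omega|^2\leq C\int_{B_1}|\omega|^2$, and Rellich's theorem shows that their space is finite-dimensional. This proves the claim.

\textit{Step 3.} By the claim and \eqref{D}, the $B^j$ are joined by chains of boundedly many remote balls of comparable volume. So $V(R)|f_{B^j}-f_{B^1}|\leq CR\int_{B_{3R}}|\nabla f|$. Using the Poincar\'e inequality of $B_{r_0+1}$ to handle $B_{r_0}$, we get
$$\int_{B_R}|f-f_{B^1}|\leq CR\int_{B_{3R}}|\nabla f|.$$
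A ball which is not remote lies in a ball $B_R$ of comparable radius. We thus have a weak Poincar\'e inequality on all balls, and with \eqref{D} this gives \eqref{P} \cite{HK}.
\end{proof}

\textit{From now on we assume \eqref{D}, \eqref{P} and \eqref{AN}.} We recall some standard consequences \cite{HK,SC}. There are $0<\delta_0\leq Q$ such that
$$C^{-1}(R/s)^{\delta_0}\leq V(x,R)/V(x,s)\leq C(R/s)^Q,\qquad 0<s\leq R.$$
The $L^q$ Poincar\'e inequalities hold for $q\geq1$, and Morrey's inequality holds for $q>Q$. Moser's local boundedness and H\"older estimates hold on all balls. The heat kernel satisfies $h_t(x):=p_t(x,x)\simeq V(x,\sqrt t)^{-1}$ and
\begin{equation}\label{gauss}
p_t(x,y)+t|\partial_tp_t(x,y)|+\sqrt t\,|\nabla_yp_t(x,y)|\leq\frac{C}{V(y,\sqrt t)}e^{-\frac{d(x,y)^2}{Ct}},
\end{equation}
where the gradient term is included only for $t\leq r(y)^2$ (see \cite[section 3]{Ca17}). The Riesz transform is bounded for $1<p\leq2$ by \cite{CD}. For $p>2$ we use the following criterion, which refines \cite{AC}.

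\begin{thm}[{\cite[Theorem 1.9]{CJKS}}]\label{criterion}
Assume \eqref{D} and the $L^2$ Poincar\'e inequality, and let $2<p<\infty$. The Riesz transform is bounded on $L^p$ if and only if, for all balls $B$ and all $u$ harmonic in $2B$,
\begin{equation}\label{RH}\tag{$RH_p$}
\left(\frac1{\vol B}\int_B|\nabla u|^p\right)^{1/p}\leq\frac C{r_B}\,\frac1{\vol 2B}\int_{2B}|u|.
\end{equation}
\end{thm}

For $l\in\mathbb{N}$ let $M_l=(M,e^{-l}d,\vol/V(e^l),o)$. Let $\X$ be the set of limit points of this sequence; it is compact and metrizable. In a space $X\in\X$, or in $M_l$, we denote the measure by $m$, and $r$ and $B_s$ refer to its own distance. We put $X^*=X\setminus\{o\}$.

Spheres are null sets in a doubling length space. Hence the rescaling map
$$S(X,d,m,o)=(X,\,e\,d,\,m/m(B_{1/e}),\,o)$$
is continuous. Since $SM_l=M_{l-1}$, it preserves $\X$. Flat cones are scale invariant, so all flat asymptotic cones belong to $\X$. By compactness, the supremum $\ell(M)$ is attained if it is positive.

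\begin{lem}\label{structure}
Let $M_{l_i}\to X$, with $l_i\to\infty$.
\begin{enumerate}
\item Each component of $X^*$ has a \textit{dimension} $k\geq1$: at almost every point, the only measured tangent cone is Euclidean $\R^k$. If $k=1$, the component is a one-dimensional manifold, possibly with boundary. Blow-up limits at points converging in the component are $\mathrm{RCD}(0,n+1)$ spaces of dimension at most $k$.

\item Uniformly bounded functions $u_i$ on $M_{l_i}$ with locally bounded energy subconverge in $L^2_{loc}$ to a function in $W^{1,2}_{loc}(X^*)$. If the $u_i$ are harmonic in $B_1$, the limit is harmonic in $B_1\setminus\{o\}$.

\item Let $x\in X^*$, and let $K$ be a compact subset of $\Omega_x:=\{y:d(x,y)<r(x)+r(y)\}$. Let $K_s$ be the set of points $\gamma(s)$, where $\gamma:[0,1]\to X$ is a minimizing geodesic from $x$ to a point of $K$. Then $m(K_s)\geq s^nm(K)$.

\item If $m(B_s)=o(s)$ as $s\to0$, then $X^*$ is connected.
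\end{enumerate}
\end{lem}

\begin{proof}
For $\mathrm{RCD}$ spaces, (1) is contained in \cite{MN,BS,KL,Kit} (see also \cite{CN}), and (2) in \cite{AH}. We reduce to that case. Gluing the cut-off functions of \cite{CC} gives a smooth $\tilde r\simeq1+r$ on $M$ with $|\nabla\tilde r|+\tilde r|\Delta\tilde r|\leq C$. Let $\Phi$ be smooth and non-decreasing, with $\Phi(t)=t$ for $t\leq\frac12$ and $\Phi(t)=1$ for $t\geq1$. Put $w=s\Phi(\tilde r/s)$, where $s=\delta e^{l_i}$.

Then $w^2\Ric\geq-C$ and $|\nabla w|+w|\Delta w|\leq C$. By the time change formula \cite{Sturm}, the complete weighted manifolds $(M,w^{-2}g,w^{-2}\vol)$ are $\mathrm{RCD}(-C',n+1)$ spaces, with $C'$ independent of $i$. Outside the ball $B_{C\delta}$ of $M_{l_i}$, they are locally isomorphic to $M_{l_i}$ up to constant factors. Since $\delta$ is arbitrary, (1) and (2) follow.

In (3), the geodesics in $M_{l_i}$ from a point near $x$ to points near $K$ stay in a fixed annulus. There $\Ric\geq-o(1)$, and volume comparison passes to the limit.

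For (4), suppose that $X^*$ is the disjoint union of two non-empty open sets $U$ and $U'$. The $L^1$ Poincar\'e inequality passes to $X$ \cite{Keith}. Applied to $\min(1,(r/s-1)_+)\mathbf{1}_U$, it gives $m(B_{2s})\geq cs$ for small $s$.
\end{proof}

\section{Proof of the main results}

Subsection 3.1 states an alternative for ergodic measures on $\X$. It is proved in subsections 3.2 to 3.5, according to the volume growth. Theorem \ref{main2} is deduced in subsection 3.6, and the corollaries in subsection 3.7.

\subsection{Definitions and notations}

For $N\geq1$ and $X\in\X$, let $v_N(X)=-\log m(B_{e^{-N}})$. This function is continuous, and $v_N=\sum_{j=0}^{N-1}v_1\circ S^j$. Next, let
$$\omega_N(l)=\log\sup\left\{\osc_{B_{e^{-N}}}u:\ u\hbox{ harmonic in }B_1\subset M_l,\ 0\leq u\leq1\right\}.$$
Define $\omega_N(X)\in[-\infty,0]$ as the supremum of $\limsup_i\omega_N(l_i)$ over the sequences $l_i\to\infty$ with $M_{l_i}\to X$. Then $\omega_N$ is upper semi-continuous on $\X$, and
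$$\omega_{N+N'}\leq\omega_N+\omega_{N'}\circ S^N.$$

\begin{thm}\label{alternative}
Let $\PP$ be an $S$-invariant ergodic probability measure on $\X$. Then either $\limsup_N\omega_N(X)/N\leq-1$ for $\PP$-a.e. $X$, or $\PP$-a.e. $X$ is a flat cone.
\end{thm}
We fix such a $\PP$ and let $\nu=\int v_1\,d\PP$. By Birkhoff's theorem $v_N/N\to\nu$ a.e., so $\delta_0\leq\nu\leq Q$. We will use Bochner's formula for vector fields:
\begin{equation}\label{bochner}
\dv\big(\nabla_ZZ-(\dv Z)Z\big)=\tr(\nabla Z\circ\nabla Z)-(\dv Z)^2+\Ric(Z,Z).
\end{equation}

\subsection{The case where $\nu\leq1$}

In this case the first alternative follows from the next lemma.

\begin{lem}
We have $\omega_N\leq v_N-2N+C$ on $\X$.
\end{lem}

\begin{proof}
Let $u$ be harmonic in $B_1\subset M_l$, with $0\leq u\leq1$, and let $s\leq\frac14$. Let $\hat u$ be the truncation of $u-\inf_{B_{2s}}u$ between $0$ and $\osc_{B_{2s}}u$. Let $\eta$ be a cut-off equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$. Testing the equation with $\eta\hat u$ and using Caccioppoli's inequality,
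$$\int_{B_{2s}}|\nabla u|^2\,dm\leq\int\hat u\,|\nabla\eta|\,|\nabla u|\,dm\leq C\osc_{B_{2s}}u.$$
By the inequalities of Moser and Poincar\'e, the left side is at least $cs^{-2}m(B_s)(\osc_{B_s}u)^2$. So $y(s)=s^{-2}m(B_s)\osc_{B_s}u$ satisfies $y(s)^2\leq Cy(2s)$. Since $y$ is bounded on $[\frac14,1]$, it is bounded on $(0,1]$.
\end{proof}

\subsection{The case where $\nu>2$}

The next proposition applies to a.e. $X$, and again gives the first alternative.

\begin{prop}\label{removable}
Let $X\in\X$ satisfy $m(B_s)=O(s^{2+\delta})$ as $s\to0$, for some $\delta>0$. Then $\omega_N(X)\leq-N+C$ for all $N$.
\end{prop}

\begin{proof}
Let $M_{l_i}\to X$, and let $u=u_i$ be harmonic in $B_1\subset M_{l_i}$, with $0\leq u\leq1$.

\textit{Step 1: an auxiliary equation.} Fix $q>4$ with $(2+\delta)(1-4/q)>2$. Let $\phi$ be smooth and increasing, with $\phi(t)=t$ on $[0,1]$, such that $t\phi'/\phi$ lies in $[\frac1{q-1},1]$ and equals $\frac1{q-1}$ for $t\geq2$. For $\Lambda\geq1$ to be chosen, put
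$$\Theta(\xi)=\Lambda\,\phi(|\xi|/\Lambda)\,\xi/|\xi|.$$
This is the gradient of a smooth, strictly convex function with growth $|\xi|^{q/(q-1)}$. We have $|\Theta(\xi)|\leq|\xi|$, and $\Theta(\xi)=\xi$ as soon as $|\Theta(\xi)|\leq\Lambda$.

Let $w$ minimize the corresponding energy on $B_{3/4}$, with boundary values $u$. Then $0\leq w\leq1$. The function $w$ is $C^{1,\alpha}_{loc}$ \cite{Tolksdorf}, hence smooth since the equation is non-degenerate. The field $\sigma=\Theta(\nabla w)\in L^q$ is divergence free, so
$$\int|\sigma|^2\leq\int|\sigma||\nabla w|=\int\langle\sigma,\nabla u\rangle\leq C\|\sigma\|_2.$$
It follows that $\|\sigma\|_2\leq C$ \textit{independently of $\Lambda$}, and that $\|\sigma\|_q\leq C_\Lambda$.

\textit{Step 2: $w$ is harmonic on an annulus.} The endomorphism $\nabla\sigma=D\Theta\circ\nabla^2w$ is the product of a positive symmetric one and a symmetric one. Thus $\tr(\nabla\sigma\circ\nabla\sigma)\geq0$. Put $F=|\sigma|^2$. Then $2\nabla_\sigma\sigma=\mathbf{B}\nabla F$, where $\mathbf{B}=D\Theta/\phi'(|\nabla w|/\Lambda)$ has eigenvalues in $[1,q-1]$. By \eqref{bochner} and \eqref{AN}, for each fixed $s>0$,
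\begin{equation}\label{subsol}
\dv(\mathbf{B}\nabla F)\geq-\eps_iF\quad\hbox{on }\{s<r<\tfrac34\},\qquad\eps_i\to0.
\end{equation}
Since $\|F\|_1\leq C$, Moser's estimate gives $F\leq C_1$ near $\{r=\frac12\}$, with $C_1$ independent of $\Lambda$. We now fix $\Lambda$ so large that $\Lambda^2\geq C_1+1$, and that $|\nabla u|\leq\Lambda$ on $\{\frac14\leq r\leq\frac34\}$ by the Cheng--Yau estimate.

Let $f=(F-C_1)_+\mathbf{1}_{B_{1/2}}$ and $\eta_s=\min(1,(r/s-1)_+)$. The function $\eta_sf$ vanishes on $B_1\setminus B_{1/2}$. We apply Poincar\'e's inequality to it, test \eqref{subsol} with $\eta_s^2f$, and use H\"older's inequality:
$$\int\eta_s^2f^2\leq C\int|\nabla(\eta_sf)|^2\leq C\int(|\nabla\eta_s|^2+\eps_i)F^2\leq C\left(s^{-2}m(B_{2s})^{1-4/q}+\eps_i\right).$$
Let $i\to\infty$ and then $s\to0$. By the choice of $q$, $f\to0$ in $L^2(\{r\geq\tau\})$ for every $\tau>0$. Since $\dv(\mathbf{B}\nabla f)\geq-\eps_i(f+C_1)$, Moser's estimate makes this convergence uniform. So for each $\tau$ and all large $i$,
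$$\sigma=\nabla w\quad\hbox{and}\quad|\nabla w|\leq\Lambda\quad\hbox{on }\{\tau\leq r\leq\tfrac12\}.$$

\textit{Step 3: comparison with $u$.} Let $Z=\nabla w-\nabla u$ on $\{\tau<r<\frac12\}$, and $Z=\Theta(\nabla w)-\Theta(\nabla u)$ on $\{\frac14<r<\frac34\}$. The two definitions agree on the overlap. Moreover $\dv Z=0$ and $\langle Z,\nabla(w-u)\rangle\geq0$. Testing with $\eta_\tau^2(w-u)$, for $\tau<\frac18$, gives
$$\int_{B_{1/2}}\eta_\tau^2|\nabla(w-u)|^2\leq4\tau^{-2}m(B_{2\tau}).$$
The limit of the right side as $i\to\infty$ is $O(\tau^\delta)$. Hence $\nabla(w-u)\to0$ in $L^2$ on each annulus $\{\tau\leq r\leq\frac12\}$. As $w-u$ is harmonic there, the convergence is uniform on smaller annuli. Therefore $|\nabla u|\leq\Lambda+1$ on $\{\tau\leq r\leq e^{-1}\}$ for large $i$.

By Moser's H\"older estimate, $\osc_{B_\tau}u\leq C\tau^\gamma$ for some $\gamma>0$. Integrating along radial geodesics, $\osc_{B_{e^{-N}}}u\leq2(\Lambda+1)e^{-N}+C\tau^\gamma$ for large $i$. We conclude by letting $\tau\to0$.
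\end{proof}

\subsection{The case where $1<\nu\leq2$: the dimension of the cones}

By Lemma \ref{structure}(4), $X^*$ is connected for a.e. $X$. Fix a bounded distance $\mathbf{d}$ for the pointed measured Gromov--Hausdorff topology, and give $\R^k$ the Lebesgue measure normalized on the unit ball. Let
$$\mathcal{D}_\eps(X)=\int_{B_{e^2}}\mathbf{d}\Big(\big(X,d/\eps,m/m(B(x,\eps)),x\big),\R^k\Big)\,dm(x).$$
This is a continuous function on $\X\cup\{M_l\}$. If $X^*$ is connected, it has dimension $k$ exactly when $\mathcal{D}_\eps(X)\to0$ as $\eps\to0$. The dimension is therefore measurable and invariant, so it is a.e. equal to a constant, which we call $k$.

\begin{prop}\label{dimension}
We have $k\leq\nu$.
\end{prop}
The proof takes place on $M$ itself. Take a point of $\X$ whose orbit equidistributes for $\PP$, and approximate it by spaces $M_l$. This gives integers $a=a_i\to\infty$ and $b=b_i$, with $L=b-a\to\infty$, such that $\frac1L\sum_{l=a}^{b-1}\delta_{M_l}\to\PP$. Choosing $\eps=\eps_i\to0$ slowly enough, we have
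\begin{equation}\label{choice}
\log\frac{V(e^b)}{V(e^a)}=\nu L+o(L),\qquad\sum_{l=a}^{b-1}\mathcal{D}_\eps(M_l)=o(L),\qquad\log\eps=o(L).
\end{equation}
Here and below, $o(\cdot)$ refers to $i\to\infty$, and constants do not depend on $i$. We use the cut-off functions
$$\psi_l=\min\big(1,(\log r-l+1)_+\big),\qquad\chi_l=\psi_l-\psi_{l+1},\qquad\chi=\sum_{l=a}^{b-1}\chi_l=\psi_a-\psi_b.$$
A \textit{shell} is a set $\{|\log r-l|\leq3\}$ with $a\leq l\leq b$. On a shell, $\int V(r)^{-1}\leq C$.

\paragraph{The potential.} Fix $q>\max(n,Q,4)$. Let $G$ be a positive multiple of the minimizer of $\int|\nabla f|^q$ among the functions with $f(o)=0$ and $f=1$ outside $B_{e^{b+10}}$. In the punctured ball, $G$ is positive, $q$-harmonic and $C^1$, and it is smooth where $\nabla G\neq0$ \cite{Tolksdorf}. Put
$$z=|\nabla G|,\qquad J=z^{q-2}\nabla G,\qquad d\mu=\frac{z^q}{G}\,d\!\vol,\qquad G_0(r)=\left(\frac{r^q}{V(r)}\right)^{\frac1{q-1}}.$$
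By the Euler--Lagrange equation, we can choose the multiple so that
\begin{equation}\label{flux}
\int\langle J,\nabla f\rangle=f(\infty)-f(o)
\end{equation}
for all $f\in W^{1,q}_{loc}$ which are constant outside the ball. Take $f=\min(G,t)$ with $t=G(x)$. Then $\int|\nabla f|^q=t$, and Morrey's inequality gives $t\leq Cr\,(t/V(r))^{1/q}$ with $r=r(x)$. Combining this with the gradient estimate for positive $q$-harmonic functions \cite{WZ} on remote balls, we get for $r\leq e^{b+9}$
\begin{equation}\label{bounds}
G\leq CG_0,\qquad z\leq C\frac Gr,\qquad|J|\leq C\left(\frac G{G_0}\right)^{q-1}\frac r{V(r)},\qquad d\mu\leq C\left(\frac{rz}{G_0}\right)^{q-1}\frac{d\!\vol}{V(r)}.
\end{equation}
On $\{z>0\}$, let $\n=\nabla G/z$ and $E=Gz^{-2}\nabla^2G$. Let $A$ be the restriction of the form $E$ to $\n^\perp$, and let $W$ be the component of $E\n$ in $\n^\perp$. The equation $\dv J=0$ reads $\tr A+(q-1)E(\n,\n)=0$. Since $q>n$, the quadratic form
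$$\Q(A)=|A|^2-\frac{(\tr A)^2}{q-1}$$
is positive definite. In particular $|E|^2\simeq\Q(A)+|W|^2$. Finally, let $\lambda=\frac{q-\nu}{q-1}$.

\begin{lem}\label{potential}
On each shell, $\int|E|^2d\mu\leq C$. The field $J$ is in $W^{1,2}$ there, with
\begin{equation}\label{nablaJ}
\nabla J\,d\!\vol=\big(E+(q-2)\,\n\otimes E\n\big)\,d\mu.
\end{equation}
Furthermore,
\begin{equation}\label{moments}
\int\chi\,d\mu=\lambda L+o(L),\qquad\int\chi\tr A\,d\mu=(\nu-1)L+o(L),
\end{equation}
\begin{equation}\label{energy}
\int\chi\big(\Q(A)+(q-2)|W|^2\big)\,d\mu\leq(\nu-1)L+o(L).
\end{equation}
\end{lem}

\begin{proof}
On $\{z>0\}$, consider
$$Y=\nabla_\n\n-(\dv\n)\n=\frac zG\big(W-(\tr A)\n\big)=\nabla\log z+(q-2)\langle\nabla\log z,\n\rangle\n.$$
By \eqref{bochner}, $\dv Y=z^2G^{-2}(|A|^2-(\tr A)^2)+\Ric(\n,\n)$. Hence
$$\dv(Gz^{q-2}Y)=\frac{z^q}G\big(\Q(A)+(q-2)|W|^2-\tr A\big)+Gz^{q-2}\Ric(\n,\n).$$
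By \eqref{bounds}, $Gz^{q-2}\leq Cr^2/V(r)$, so the last term is at least $-o(1)/V(r)$. We test with $\varphi\,\zeta(z)$, where $\varphi\geq0$ is a cut-off, and $\zeta\in[0,1]$ is non-decreasing and vanishes near $0$. As $\langle Y,\nabla z\rangle\geq0$, the term containing $\zeta'$ can be dropped:
$$\int\varphi\zeta\big(\Q(A)+(q-2)|W|^2-\tr A\big)d\mu\leq C\int\zeta|\nabla\varphi|\,|E|\left(\frac{z^q}G\right)^{\frac12}\big(Gz^{q-2}\big)^{\frac12}+o(1)\int\frac\varphi{V(r)}.$$
Take for $\varphi$ the square of a cut-off adapted to a shell, absorb by Cauchy--Schwarz, and let $\zeta\uparrow\mathbf{1}_{(0,\infty)}$. This gives $\int|E|^2d\mu\leq C$ on the shell. Approximating $J$ by $\zeta(z)J$, with $z\zeta'(z)$ bounded, then gives $J\in W^{1,2}$ and \eqref{nablaJ}. Taking $\varphi=\chi$ shows that \eqref{energy} follows from \eqref{moments}.

To prove \eqref{moments}, note that the density of $\mu$ is $\langle J,\nabla\log G\rangle$, and that of $(\tr A)\mu$ is $-\langle J,\nabla\log|J|\rangle$. We integrate by parts, using $\log(|J|+\tau)$ with $\tau\to0$ in the second case:
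$$\int\chi\,d\mu=\int\log G\,\langle J,\nabla\psi_b-\nabla\psi_a\rangle,\qquad\int\chi\tr A\,d\mu=\int\log|J|\,\langle J,\nabla\psi_a-\nabla\psi_b\rangle.$$
By \eqref{bounds}, replacing $G$ by $G_0$ and $|J|$ by $r/V(r)$ inside the logarithms costs $O(1)$. Since $\int\langle J,\nabla\psi_l\rangle=1$, we conclude with \eqref{choice}.
\end{proof}

\paragraph{The non-collapsed directions.} The heat kernel provides a tensor which detects the $k$ directions that survive in the limit. For $t\leq r(y)^2$, define symmetric tensors at $y$ by
$$T_{t,x}(y)=\frac2{h_t(x)}\int_0^t\nabla_yp_s(x,y)\otimes\nabla_yp_{t-s}(x,y)\,ds,\qquad T_t(y)=\int_MT_{t,x}(y)\,dx.$$
By \eqref{gauss}, $|T_{t,x}(y)|\leq C\int_0^{t/2}(st)^{-1/2}V(y,\sqrt s)^{-1}e^{-d(x,y)^2/Cs}\,ds$. Thus
\begin{equation}\label{Tbound}
\int_M\left(1+\frac{d(x,y)}{\sqrt t}\right)|T_{t,x}(y)|\,dx\leq C.
\end{equation}
Call a function $f$ \textit{$K$-tame} if $|\nabla f|\leq K$ and $\dv(|\nabla f|^{q-2}\nabla f)\leq K$ in the sense of distributions. Its \textit{defect} at time $t$ is the bounded function
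$$\left|\log\frac{h_{t/e^2}}{h_t}-k\right|+\big|\tr T_t-k\big|+\big||T_t|^2-k\big|+\big|T_t\nabla f-\nabla f\big|.$$

\begin{lem}\label{blowup}
Assume that $t_j/r(x_j)^2\to0$ and that $(M,d/\sqrt{t_j},\vol/V(x_j,\sqrt{t_j}),x_j)\to\R^k$. In these rescaled spaces, let $f_j$ be $K$-tame on $B(x_j,4)$. Then the defect of $f_j$ at time $1$ tends to $0$ in $L^1(B(x_j,1))$.
\end{lem}

\begin{proof}
On balls of fixed radius, the lower Ricci bounds tend to $0$. By \cite{CC} there are harmonic maps $\xi=(\xi^1,\dots,\xi^k)$, defined on larger and larger balls and converging to the coordinates of $\R^k$, with $|\nabla\xi|\leq C$ and $\langle\nabla\xi^\alpha,\nabla\xi^\beta\rangle\to\delta_{\alpha\beta}$ in $L^1_{loc}$. Put $\Pi=\sum_\alpha\nabla\xi^\alpha\otimes\nabla\xi^\alpha$.

After subtracting constants and extracting, $f_j\to f$ uniformly. Let $f^\tau$ be mollifications of $f$, and let $\eta$ be a smooth cut-off in $B(0,3)\subset\R^k$. We claim that $g_j=f_j-f^\tau\circ\xi$ satisfies
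\begin{equation}\label{strong}
\lim_{\tau\to0}\limsup_j\int\eta(\xi)\,|\nabla g_j|^q=0.
\end{equation}
By the inequality $|v-v'|^q\leq C\langle|v|^{q-2}v-|v'|^{q-2}v',v-v'\rangle$, there are two terms to consider. The first is $\int\eta(\xi)\langle|\nabla f_j|^{q-2}\nabla f_j,\nabla g_j\rangle$. It is $O(\sup|g_j|)$, because the divergence of a bounded field, if bounded above, is a measure of locally bounded mass. In the second, the field $|\nabla(f^\tau\circ\xi)|^{q-2}\nabla(f^\tau\circ\xi)$ can be replaced by $\sum_\alpha(|\nabla f^\tau|^{q-2}\partial_\alpha f^\tau)(\xi)\nabla\xi^\alpha$. Integrating by parts and using $\Delta\xi=0$, we see that this term converges to
$$\int_{\R^k}\eta\,\langle|\nabla f^\tau|^{q-2}\nabla f^\tau,\nabla(f-f^\tau)\rangle,$$
which tends to $0$ with $\tau$. This proves \eqref{strong}. In particular $\Pi\nabla f_j-\nabla f_j\to0$ in $L^1(B(x_j,1))$.

The heat kernels are equicontinuous and have Gaussian bounds. Testing them against $\varphi\circ\xi$, $\varphi\in C_0^\infty(\R^k)$, shows that they converge to the Euclidean heat kernel $\bar p_s(x-y)$. So $\log(h_{1/e^2}/h_1)\to k$. The functions $p_s(x,\cdot)$ have bounded Laplacian, so the proof of \eqref{strong} applies to them with $2$ in place of $q$. By dominated convergence, $T_1-\sum c_{\alpha\beta}\nabla\xi^\alpha\otimes\nabla\xi^\beta\to0$ in $L^1(B(x_j,1))$, where
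$$c_{\alpha\beta}=\frac2{\bar p_1(0)}\int_0^1\!\!\int_{\R^k}\partial_\alpha\bar p_s\,\partial_\beta\bar p_{1-s}\,ds=-\frac{2\,\partial_\alpha\partial_\beta\bar p_1(0)}{\bar p_1(0)}=\delta_{\alpha\beta}.$$
Thus $T_1-\Pi\to0$, and the lemma follows.
\end{proof}

We average Lemma \ref{blowup} over balls of radius $\eps$ in $M_l$, using \eqref{D} and Fubini's theorem. This gives a bounded function $\Psi_K$, with $\Psi_K(0^+)=0$, such that for all $f$ which are $K$-tame on $\{e^{-2}<r<e^2\}\subset M_l$,
\begin{equation}\label{defect}
\int_{\{e^{-1}\leq r\leq e\}}\big(\hbox{defect of $f$ at time $\eps^2$}\big)\,dm\leq\Psi_K\big(\mathcal{D}_\eps(M_l)+\eps\big).
\end{equation}
By \eqref{choice}, the sum of the right sides over $a\leq l<b$ is $o(L)$. Back on $M$, put $t_l=\eps^2e^{2l}$, and define $T$ on $\{\chi>0\}$ by $\chi T=\sum_{l=a}^{b-1}\chi_lT_{t_l}$.

\begin{lem}\label{trace}
We have $\displaystyle\int\chi\,\langle T,\nabla J\rangle=(k-\nu)L+o(L)$.
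\end{lem}

\begin{proof}
Fix $l$ and $t=t_l$. Let $Z=\eta J$, where $\eta$ is a cut-off supported in the $l$-th shell and equal to $1$ on $\{|\log r-l|\leq2\}$. By Lemma \ref{potential} and \eqref{bounds}, $\int|\nabla Z|\leq C$.

For $x$ in the support of $\chi_l$, let $f=p_s(x,\cdot)$, $\tilde f=p_{t-s}(x,\cdot)$ and $I(s)=\int f\langle Z,\nabla\tilde f\rangle$. The field $Z$ is continuous, and divergence free near $x$. Hence $I(0^+)=-I(t^-)=\frac12\langle J,\nabla h_t\rangle(x)$. The heat equation and integration by parts give
$$I'(s)=-\int\langle\nabla Z,\nabla f\otimes\nabla\tilde f+\nabla\tilde f\otimes\nabla f\rangle+\int\big(\langle\nabla f,\nabla\tilde f\rangle-f\Delta\tilde f\big)\dv Z.$$
The support of $\dv Z$ is at distance at least $c\sqrt t/\eps$ from $x$. So \eqref{gauss} yields
$$\langle J,\nabla\log h_t\rangle(x)=\int\langle T_{t,x},\nabla Z\rangle+O\big(\eps/V(e^l)\big).$$
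Multiply by $\chi_l(x)$ and integrate. By \eqref{Tbound}, and since $|\chi_l(x)-\chi_l(y)|\leq C\eps\,d(x,y)/\sqrt t$,
$$\int\chi_l\langle T_{t_l},\nabla J\rangle=\int\chi_l\langle J,\nabla\log h_{t_l}\rangle+O(\eps)=\int\log h_{t_l}\,\langle J,\nabla\psi_{l+1}-\nabla\psi_l\rangle+O(\eps).$$
Up to $O(\eps L)$, the sum of these quantities over $l$ is
$$\int\log h_{t_{b-1}}\langle J,\nabla\psi_b\rangle-\int\log h_{t_{a-1}}\langle J,\nabla\psi_a\rangle+\sum_{l=a}^{b-1}\int\log\frac{h_{t_{l-1}}}{h_{t_l}}\,\langle J,\nabla\psi_l\rangle.$$
Each function $\langle J,\nabla\psi_l\rangle$ has integral $1$ and is $O(1/V(e^l))$. On its support, $\log h_{t_{l-1}}=-\log V(e^l)+O(|\log\eps|)$. So the first two terms give $-\nu L+o(L)$ by \eqref{choice}. The last one gives $kL+o(L)$ by \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
Let $P$ be the restriction of the form $T$ to $\n^\perp$. We apply \eqref{defect} to $G/G_0(e^l)$, which is tame on the relevant annulus of $M_l$. By the last inequality in \eqref{bounds} and the convexity of $|T|^2$, the bounded functions
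\begin{equation}\label{errors}
|T\n-\n|,\qquad|\tr P-(k-1)|,\qquad\big(|P|^2-(k-1)\big)_+
\end{equation}
have integral $o(L)$ for $\chi\,d\mu$. By Cauchy--Schwarz, so do their products with $|E|$. From \eqref{nablaJ} and $\dv J=0$,
$$\langle T,\nabla J\rangle\,d\!\vol=\big(\langle P,A\rangle-\tr A+O(|T\n-\n|\,|E|)\big)\,d\mu.$$
Lemma \ref{trace} and \eqref{moments} now give $\int\chi\langle P,A\rangle\,d\mu=(k-1)L+o(L)$. Hence, writing $\Q(\cdot,\cdot)$ for the bilinear form of $\Q$,
$$\int\chi\,\Q(A,P)\,d\mu=(k-1)\lambda L+o(L),\qquad\int\chi\,\Q(P)\,d\mu\leq(k-1)\frac{q-k}{q-1}\lambda L+o(L).$$
Expanding the square and using \eqref{energy}, we obtain
\begin{equation}\label{key}
\int\chi\Big(\Q(A-P/\lambda)+(q-2)|W|^2\Big)d\mu\leq(\nu-k)\left(1+\frac{k-1}{q-\nu}\right)L+o(L).
\end{equation}
The left side is non-negative, so $k\leq\nu$.
\end{proof}

Since $\nu\leq2$, either $k=1$ or $k=\nu=2$. Suppose that $k=1$. For a.e. $X$, the set $X^*$ is a connected one-dimensional manifold. An open ray issuing from $o$ is open and closed in it, so $X=[0,\infty)$. If $M_{l_i}\to X$, the diameter of the sphere $\{r=\frac12\}\subset M_{l_i}$ therefore tends to $0$. The Cheng--Yau estimate and the maximum principle then give $\omega_N(X)=-\infty$, and the first alternative holds.

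\subsection{The case of equality}

The following proposition completes the proof of Theorem \ref{alternative}.

\begin{prop}\label{rigidity}
If $k=\nu=2$, then $\PP$-a.e. $X$ is a flat cone.
\end{prop}

\begin{proof}
Let $X$ be in the support of $\PP$, with $X^*$ connected of dimension $2$. Each neighbourhood of $X$ contains a positive proportion of the $M_l$, $a\leq l<b$. The right side of \eqref{key} is now $o(L)$. So we can choose $l_i$, with $l_i-a_i\to\infty$, $b_i-l_i\to\infty$ and $M_{l_i}\to X$, such that:
\begin{itemize}
\item $\mathcal{D}_{\eps_i}(M_{l_i+j})\to0$ for every fixed $j\in\mathbb{Z}$;
\item the $\mu$-integrals of $\Q(A-P/\lambda)+|W|^2$ and of the functions \eqref{errors} tend to $0$ on every fixed annulus of $M_{l_i}$.
\end{itemize}
We work in $M_{l_i}$, and multiply $G$ by the constant which preserves \eqref{flux}. This leaves $E$, $T$, $\mu$ and \eqref{bounds} unchanged. All convergences below are on fixed annuli.

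\textit{Step 1: a radial function.} Let $\rho=G^{1/\lambda}$ and $w=|\nabla\rho|$, where now $\lambda=\frac{q-2}{q-1}$. Then $w\leq C\rho/r$, and
$$J=\lambda^{q-1}\frac{w^{q-1}}\rho\,\n,\qquad d\mu=\lambda^q\frac{w^q}{\rho^2}\,dm,\qquad\nabla^2\rho=\frac{w^2}\rho\big(\lambda E+(1-\lambda)\n\otimes\n\big)=:\frac{w^2}\rho(P+\mathcal{R}).$$
The components of $\mathcal{R}$ are $\lambda A-P$, $\lambda W$ and $\mathcal{R}(\n,\n)=(1-\lambda\tr A)/(q-1)$. So $\int|\mathcal{R}|^2d\mu\to0$. Since $\nabla w=w^2\rho^{-1}\mathcal{R}\n$,
$$\int|\nabla w^{q/2-1}|^2\,dm\leq C\int|\mathcal{R}|^2\,d\mu\to0.$$
By Poincar\'e's inequality and the connectedness of $X^*$, $w$ subconverges in measure to a constant. This constant is positive, by \eqref{flux} and $|J|\leq Cw^{q-2}/r$. We divide $\rho$ by it, so that $w\to1$.

After extraction, $\rho$ converges locally uniformly on $X^*$. The limit, still called $\rho$, satisfies $\rho\geq cr$. It tends to $0$ at $o$, because $G_0\leq Cr^{(q-Q)/(q-1)}$ for $r\leq1$. The field $U=w^{q-2}\rho\nabla\rho$ is a constant multiple of $\rho^2J$, so it is continuous and in $W^{1,2}$. We have $\nabla U=w^q(\n\otimes\n+P+O(|\mathcal{R}|))$. Hence
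\begin{equation}\label{U}
U-\rho\nabla\rho\to0\quad\hbox{and}\quad\nabla U-T\to0\quad\hbox{in }L^1.
\end{equation}

\textit{Step 2: integration along geodesics.} We argue as in \cite{CC}. Let $x_i\to x\in X^*$ and $d_x=d(x_i,\cdot)$. By Laplacian comparison on the final portion of geodesics, $d_x^2$ is tame on each annulus. So $T\nabla d_x-\nabla d_x\to0$ in $L^1$, by \eqref{defect}.

Let $y$ range near a compact subset of $\Omega_x$, and let $\gamma:[0,1]\to M_{l_i}$ be the minimizing geodesic from $x_i$ to $y$. It stays in a fixed annulus. For $s\geq\tau>0$, the image of $m$ under $y\mapsto\gamma(s)$ is at most $C\tau^{-n}m$. Put $\varphi(s)=\langle U,\dot\gamma(s)\rangle$. By \eqref{U},
$$\varphi'=d_x(y)^2+o(1),\qquad(\tfrac12\rho^2\circ\gamma)'=\varphi+o(1),\qquad w\circ\gamma=1+o(1),$$
in $L^1(dm(y)\,ds)$ over $s\in[\tau,1]$. We integrate in $s$ and let $\tau\to0$. The first two relations give
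\begin{equation}\label{cosine}
\rho\,\langle\nabla\rho,\nabla d_x^2\rangle-\big(\rho^2-\rho(x)^2+d_x^2\big)\to0\quad\hbox{in }L^1_{loc}(\Omega_x).
\end{equation}
The third shows that the limit $\rho$ is locally $1$-Lipschitz on $X^*$. It is thus $1$-Lipschitz on $X$, and $\rho\leq r$.

\textit{Step 3: $X$ is a cone.} For $x,y\in X^*$, and likewise in $M_{l_i}$, put
$$c(x,y)=\max\left(-1,\ \frac{\rho(x)^2+\rho(y)^2-d(x,y)^2}{2\rho(x)\rho(y)}\right).$$
On $X^*$ we have $c\leq1$, and $\{c(x,\cdot)>-1\}\subset\Omega_x$ because $\rho\leq r$. On this set, \eqref{cosine} says that $\langle\nabla\rho,\nabla c(x,\cdot)\rangle\to0$ in $L^1_{loc}$.

Let $(x^j)$ be dense in $X^*$. Let $\Phi$ be a smooth function of finitely many of the functions $\max(c(x^j,\cdot),\tau-1)$, and let $\psi\in C_0^\infty(0,\infty)$. We pass to the limit in $\int\langle J,\nabla(\psi(\rho)\Phi)\rangle=0$, taken over a large annulus, and find
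$$\int_X\psi'(\rho)\,\Phi\,\frac{dm}\rho=0.$$
Let $\tau\to0$. It follows that the map $y\mapsto\big(\rho(y),(c(x^j,y))_j\big)$ sends $m$ to a product measure $\rho\,d\rho\otimes m_Y$ on $(0,\infty)\times[-1,1]^{\mathbb{N}}$.

This map is continuous and proper. It is injective, since two points with the same image have the same $\rho$ and satisfy $c(y,y')=c(y,y)=1$. As $m$ has full support, the map identifies $X^*$ with $(0,\infty)\times Y$, where $Y$ is the support of $m_Y$. The set $Y$ is compact and connected.

By symmetry, $c(x,y)$ depends only on the $Y$-components of $x$ and $y$; write $c=\cos\theta$ with $\theta\in[0,\pi]$. Two points with the same $Y$-component are at distance $|\rho(x)-\rho(y)|$. Hence $\rho=r$, and
$$d(x,y)^2=r(x)^2+r(y)^2-2r(x)r(y)\cos\theta.$$
The triangle inequality for $\theta$ follows by developing triangles in the plane. So $X$ is the metric cone over $(Y,\theta)$. Since $X$ is geodesic, points of $Y$ at distance less than $\pi$ are joined by geodesics of $Y$ \cite[I.5.10]{BH}.

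\textit{Step 4: the link.} As $k=2$, $Y$ is not a point. We claim that a geodesic $\gamma$ of $Y$ is a neighbourhood of each of its interior points. Otherwise, points $y_j\notin\gamma$ converge to an interior point. Blow up $X$ at $(1,y_j)$, at the scale $\theta(y_j,\gamma)$. The limit is $\R\times Y'$, where $Y'$ contains a line and a point off that line. By the splitting theorem \cite{Gigli} it has dimension at least $3$, which contradicts Lemma \ref{structure}(1).

So the interior points of geodesics form an open one-dimensional manifold in $Y$. Let $\Gamma$ be one of its components. The interior of any geodesic starting in $\Gamma$ stays in $\Gamma$. Thus $\overline\Gamma$ is open and closed, and on $\Gamma$ the distance $\theta$ is the intrinsic distance truncated at $\pi$. Being compact, $Y=\overline\Gamma$ is a circle or a segment.

It remains to identify $m_Y$. Endpoints carry no mass, by Lemma \ref{structure}(1). View the cone over a short open arc as a planar sector, with polar angle $\vartheta$. Let $K$ be a compact subset of the sector, and let $\mathbf{e}$ be a unit vector whose angle $\vartheta_0$ lies in the arc. Apply Lemma \ref{structure}(3) with $x=R\mathbf{e}$ and $s=1-\tau/R$, and let $R\to\infty$. We get $m(K+\tau\mathbf{e})\geq m(K)$ for all $\tau>0$.

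Since $m=r\,dr\otimes m_Y$, this means that $\sin(\vartheta_0-\vartheta)\,\partial_\vartheta m_Y\geq0$ in the sense of distributions. We can take $\vartheta_0$ on either side of any given point, so $\partial_\vartheta m_Y=0$. Hence $m$ is a multiple of the area.
\end{proof}

\subsection{End of the proof of Theorem \ref{main2}}

On a flat cone of aperture $\ell$, the first non-zero eigenvalue of the link is $(\pi/\ell)^2$; for a segment, the boundary condition is Neumann's. By separation of variables, a harmonic function on $B_1\setminus\{o\}$ with values in $[0,1]$ has oscillation at most $C_\ell s^{\pi/\ell}$ on $\{r=s\}$. Lemma \ref{structure}(2), the Cheng--Yau estimate and the maximum principle in $M_l$ then give
\begin{equation}\label{flat}
\omega_N(X)\leq-N\pi/\ell+C_\ell\quad\hbox{if $X\in\X$ is a flat cone of aperture $\ell$.}
\end{equation}

\begin{prop}\label{decay}
Let $\alpha\leq1$ and $\beta\geq0$ satisfy $(\alpha,\beta)\neq(1,0)$ and $\alpha-2\beta<\pi/\ell(M)$, where $\pi/0=\infty$. There are $c,C>0$ such that, for all integers $0\leq j\leq l$ and all $u$ harmonic in $B_{e^l}\subset M$,
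$$\osc_{B_{e^j}}u\leq Ce^{-(\alpha+c)(l-j)}\left(\frac{V(e^l)}{V(e^j)}\right)^\beta\osc_{B_{e^l}}u.$$
\end{prop}

\begin{proof}
The functions $F_N=\omega_N+\alpha N-\beta v_N$ form a subadditive sequence of upper semi-continuous functions from the compact space $\X$ to $[-\infty,\infty)$. For such a sequence, the semi-uniform subadditive ergodic theorem \cite[Appendix A]{Morris} provides an ergodic $\PP$ with
$$\inf_N\frac1N\max_\X F_N=\inf_N\frac1N\int F_N\,d\PP.$$
By Kingman's theorem, the right side is the a.e. limit of $F_N/N$. In the first alternative of Theorem \ref{alternative}, it is at most $-1+\alpha-\beta\nu<0$. In the second, it is at most $-\pi/\ell(M)+\alpha-2\beta<0$, by \eqref{flat}.

So $\max_\X F_N<0$ for some $N$. By the definition of $\omega_N(X)$, there is $c>0$ such that for all large $l$,
$$\omega_N(l)\leq-(\alpha+c)N+\beta\log\frac{V(e^l)}{V(e^{l-N})}.$$
The proposition follows by iteration.
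\end{proof}

\textit{Boundedness for $2<p<p_*(M)$.} The pair $(\alpha,\beta)=(1,1/p)$ is admissible in Proposition \ref{decay}. Let $u$ be harmonic in $B_{e^{l+1}}$. We apply the Cheng--Yau estimate on $B_1$ and on each annulus $B_{e^j}\setminus B_{e^{j-1}}$:
$$\int_{B_{e^l}}|\nabla u|^p\leq C\sum_{j=0}^lV(e^j)e^{-jp}\big(\osc_{B_{e^{j+1}}}u\big)^p\leq CV(e^l)e^{-lp}\big(\osc_{B_{e^{l+1}}}u\big)^p.$$
If $2B$ is remote, or if $r_B\leq1$, the Cheng--Yau estimate applies directly to $B$. Any other ball lies in some $B_{e^l}$ of comparable radius. So there is $C_0$ such that, for every ball $B$ and every $u$ harmonic in $C_0B$, the left side of \eqref{RH} is at most $Cr_B^{-1}\sup_{C_0B}|u|$. Covering $B$ by balls of radius $r_B/(4C_0)$ and using Moser's estimate, we obtain \eqref{RH}. Theorem \ref{criterion} gives the boundedness.

\medskip
\textit{Unboundedness for $p\geq p_*(M)$.} Here $\ell=\ell(M)>\pi$. Let $M_{l_i}$ converge to a flat cone $X$ of aperture $\ell$. Put $\alpha=\pi/\ell$, and consider the harmonic function $\bar u=r^\alpha\cos(\alpha\vartheta)$ on $X^*$. Let $f$ be a bounded Lipschitz function on $X$ equal to $\bar u$ near $\{r=1\}$. Let $f_i\to f$ be uniformly bounded and uniformly Lipschitz functions on $M_{l_i}$, and let $u_i$ be the harmonic replacement of $f_i$ in $B_1$.

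By Lemma \ref{structure}(2), $u_i$ subconverges to a bounded function in $W^{1,2}_{loc}(X^*)$ which equals $f$ outside $B_1$ and is harmonic in $B_1\setminus\{o\}$. By separation of variables, this limit is $\bar u$ in $B_1$. For $j\geq1$, apply Poincar\'e's inequality on a ball of radius $\simeq e^{-j}$ inside $\{e^{-j-1}<r<e^{-j}\}$. By the homogeneity of $\bar u$,
$$\liminf_i\int_{\{e^{-j-1}<r<e^{-j}\}}|\nabla u_i|^p\,dm\geq c\,e^{j((1-\alpha)p-2)}\geq c,$$
since $(1-\alpha)p\geq2$. Summing over $j$, we get $\int_{B_{1/2}}|\nabla u_i|^p\,dm\to\infty$, while the $u_i$ stay bounded. So \eqref{RH} fails, and the Riesz transform is unbounded on $L^p$.

This proves Theorem \ref{main2}. Theorem \ref{main1} follows by Proposition \ref{Poincare}. \hfill$\Box$

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor volume}]
If a sequence $R_i\to\infty$ defines a flat asymptotic cone, then $V(\Lambda R_i)/V(R_i)\to\Lambda^2$. The assumption therefore gives $\ell(M)=0$ and $p_*(M)=\infty$. In the two particular cases, it holds for $\Lambda$ large.
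\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Liouville}]
Suppose that $\ell(M)<\pi/\alpha$, and let $u=O(r^\alpha)$ be harmonic. Proposition \ref{decay}, with $\beta=0$, gives $\osc_{B_{e^j}}u\leq C_je^{-cl}$ for all $l\geq j$, so $u$ is constant. Hence $\ell(M)\geq\pi/\alpha$, and we have seen that this supremum is attained.
\end{proof}

\end{document}
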